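\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title[Exact resolvent norm of dislocated Dirac operators]{The exact resolvent norm
of Dirac operators\\ with a purely imaginary jump}
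\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the resolvent norm of the one-dimensional Dirac operator with potential
$i\sgn(x)$, at every point of the resolvent set and for every positive mass. Inside an
explicit region it is given in terms of the root of a cubic equation. Everywhere else it
is the reciprocal of the distance to the spectrum. This yields the pseudospectra in
closed form and a convergent expansion at infinity, whose leading term was known. We then
prove that the jump minimises the resolvent norm, at every point, among all monotone
imaginary potentials with the same limits. Both results pass to the Schr\"odinger operator
$-\partial_x^2+i\sgn(x)$. Finally, we show that the weakly coupled Dirac model has no
discrete spectrum if the perturbation has a first moment and two integrable derivatives.
\end{abstract}

\maketitle
\tableofcontents

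\section{Introduction}

\subsection{Context and motivations}
A complex potential adds gain and loss to the Dirac equation. The resulting operator is
in general not normal, and its stability under perturbations is governed by the norm of
the resolvent rather than by the spectrum. For differential operators this norm is usually
known only asymptotically.

Boulton, Krej\v{c}i\v{r}\'{i}k and Nguyen Duc \cite{BKN} proposed as a benchmark the
dislocated operator
\begin{equation}\label{our}
\LL_m=\begin{pmatrix} m&-\partial_x\\ \partial_x&-m\end{pmatrix}+i\sgn(x)I,
\qquad m>0 .
\end{equation}
Their main resolvent estimate \cite[Thm.~2.1]{BKN} states that, in the band $|\Im z|<1$,
\begin{equation}\label{known}
\|(\LL_m-z)^{-1}\|=\frac{|\Re z|^2}{m(1-|\Im z|^2)}\big(1+\OO(|\Re z|^{-2})\big)
\qquad\text{as }|\Re z|\to\infty .
\end{equation}
They left open the next term and the analyticity of the norm \cite[Rem.~4.6]{BKN}.

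The scalar counterpart $-\partial_x^2+i\sgn(x)$ was studied by Henry and
Krej\v{c}i\v{r}\'{i}k \cite{HK}. The leading term of its resolvent norm was found by
Nguyen Duc \cite{ND}, for general complex steps. Pseudomodes for Dirac operators with
general potentials were constructed in \cite{KN}. More recently, Arnal, Nguyen Duc and
Siegl \cite{ANS} obtained resolvent asymptotics for unbounded imaginary potentials, as
well as the exact value $1/m$ on the imaginary axis for the potential $ix$. To our
knowledge, \eqref{known} has remained the best result for \eqref{our} in the band.

In this paper we replace \eqref{known} by an identity which holds in the whole resolvent
set. We also show that this identity is the optimal lower bound for all monotone
profiles, and we sharpen the weak coupling theorem of \cite{BKN}.

We do not use the Green function. Instead we complete the square in $\|(\LL_m-z)u\|^2$ by
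means of a matrix Riccati equation. This device is classical in the calculus of
variations and in control theory \cite{Wil}, where it characterises the stability radius
of a matrix \cite{HP}. What is specific to \eqref{our} is that the matching problem at the
jump can be solved explicitly, and that the segment joining the two Riccati solutions
extends to a family of subsolutions for all intermediate values of the potential.

\subsection{Structure of the paper}
The results are stated in Section~\ref{S2}. Section~\ref{S3} sets up the Riccati
equation. The remaining proofs fall into two parts.
\begin{itemize}
\item \textbf{Imaginary potentials.} Section~\ref{S4} contains the exact formula, the
comparison with monotone profiles and the non-relativistic limit.
\item \textbf{Perturbations.} Section~\ref{S5} treats bounded and weakly coupled matrix
potentials.
\end{itemize}

\subsection{Notation used throughout the work}
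\begin{itemize}
\item We always write $z=\tau+i\delta$ with $\tau,\delta\in\R$.
\item $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. The symbols
$\langle\cdot,\cdot\rangle$ and $|\cdot|$ denote the inner product and norm of $\C^2$, and
$|\cdot|$ also denotes the induced matrix norm.
\item We set $\|(\LL-z)^{-1}\|=\infty$ for $z\in\Spec(\LL)$, and
$\Spec_\varepsilon(\LL)=\{z:\|(\LL-z)^{-1}\|>\varepsilon^{-1}\}$.
\item $\|V\|_{L^1(\nu)}=\int_\R|V(x)|\sqrt{1+x^2}\,\dd x$ and
$\|V\|_{W^{k,p}}=\sum_{j\le k}\|V^{(j)}\|_{L^p}$.
\item Statement numbers in \cite{BKN} refer to the arXiv version dated 8 April 2025.
\end{itemize}

\section{Mathematical framework and summary of results}\label{S2}

Let $m>0$ and let $\D_m=-i\sigma_2\partial_x+m\sigma_3$, with domain $H^1(\R,\C^2)$, be the
free Dirac operator in $L^2(\R,\C^2)$. For a bounded real function $w$, put
$\LL_m[w]=\D_m+iw$, so that $\LL_m=\LL_m[\sgn]$. By \cite[Sec.~3]{BKN},
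\[
\Spec(\LL_m)=S_m=\{z\in\C:|\tau|\ge m,\ |\delta|=1\}.
\]
We write
\[
\gamma=\max\{m-|\tau|,0\},\qquad d(z)=\dist(z,S_m)=\sqrt{(1-|\delta|)^2+\gamma^2}.
\]

\subsection{The Dirac operator with a dislocation}
For $|\delta|<1$ and $y\geq0$, let
\[
q(y)=\big(y+(1-\delta)^2\big)\big(y+(1+\delta)^2\big),\qquad
\Phi(y)=y+\frac{m^2y^2}{q(y)}.
\]
Both functions $y/(y+(1\pm\delta)^2)$ increase, so $\Phi$ is an increasing bijection of
$[0,\infty)$ with $\Phi'\ge1$. Let $y(z)\ge0$ be the unique solution of
\begin{equation}\label{cubic}
\Phi(y)=\tau^2 .
\end{equation}
After clearing the denominator, this is a cubic equation. Finally, let
\begin{equation}\label{Omega}
\Omega_m=\Big\{z\in\C:\ |\delta|<1,\ \
4|\delta||\tau|\gamma^2<(1-|\delta|)^2\big(|\tau|(1-|\delta|)^2+\gamma(1+|\delta|)^2\big)\Big\}.
\end{equation}
This open set contains the real axis, the segment $(-i,i)$ and every point of the band
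with $|\tau|\ge m$. The next statement is our main result.

\begin{theorem}\label{main}
For all $m>0$ and all $z\in\C\setminus S_m$,
\[
\|(\LL_m-z)^{-1}\|=
\begin{cases}
\dfrac{\sqrt{q(y(z))}}{m(1-\delta^2)} & \text{if } z\in\Omega_m,\\[3mm]
\dfrac1{d(z)} & \text{if } z\notin\Omega_m .
\end{cases}
\]
In the first case the norm is strictly larger than $1/d(z)$.
\end{theorem}

For instance, the norm equals $1/m$ on the segment $(-i,i)$. At infinity we recover
\eqref{known} together with all its corrections.

\begin{corollary}\label{expansion}
Let $m_0>0$. There is $\tau_0>0$ such that, for $0<m\le m_0$, $|\delta|<1$ and
$|\tau|\ge\tau_0$, the function $m(1-\delta^2)\tau^{-2}\|(\LL_m-z)^{-1}\|$ is a convergent
power series in $\tau^{-2}$. Uniformly in these $m$ and $\delta$,
\begin{equation}\label{exp}
\|(\LL_m-z)^{-1}\|=\frac{1}{m(1-\delta^2)}\left[\tau^2+1+\delta^2-m^2
+\frac{2m^2(1+\delta^2)-2\delta^2}{\tau^2}+\OO(\tau^{-4})\right].
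\end{equation}
\end{corollary}

\begin{proof}
Put $v=1/y$, $\xi=\tau^{-2}$ and $\tilde q(v)=1+2(1+\delta^2)v+(1-\delta^2)^2v^2$. Then
\eqref{cubic} reads $\xi=v\big(1+m^2v/\tilde q(v)\big)^{-1}$. The right-hand side is
holomorphic and bounded in a disc around $0$, uniformly in the parameters. It vanishes at
$0$ with derivative $1$, so it has a holomorphic inverse $v(\xi)$ in a disc of uniform
radius. Hence $\xi\sqrt{q(y)}=(\xi/v)\sqrt{\tilde q(v)}$ is holomorphic and bounded in
such a disc. The first coefficients follow from
\[
y=\tau^2-m^2+2m^2(1+\delta^2)\tau^{-2}+\OO(\tau^{-4}),\qquad
\sqrt{q(y)}=y+1+\delta^2-2\delta^2y^{-1}+\OO(y^{-2}).\qedhere
\]
\end{proof}

\begin{remark}
This answers the two questions in \cite[Rem.~4.6]{BKN}.

First, the constant term exists. It was conjectured there that, in the bracket of
\eqref{exp}, it has the form $\frac12(\delta^2+\mathsf P_0)$ with $\mathsf P_0$
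independent of $z$. In fact $\mathsf P_0=2+\delta^2-2m^2$. The bounds
$\frac14(3+2\delta^2-2m^2)\pm2m$ printed in \cite[Thm.~4.5]{BKN} do not enclose the true
value for small or large $m$. The slip is in the last square root of that proof: the
radicand found there is a multiple of $\tau^4+2(1+\delta^2-m^2)\tau^2+\OO(1)$, in
agreement with \eqref{exp}.

Second, the norm is real analytic in $\Omega_m$, by the implicit function theorem. It is
not real analytic in the whole band. Indeed, in the rectangle $0<\tau<m$, $0<\delta<1$ it
agrees with the analytic function $1/d$ on a non-empty open set, but not everywhere.
\end{remark}

The pseudospectra can be written down without solving the cubic.

\begin{corollary}\label{pseudo}
If $\varepsilon>m$, then $\Spec_\varepsilon(\LL_m)=\{z:d(z)<\varepsilon\}\cup\Omega_m$. If
$0<\varepsilon\le m$, then
\[
\Spec_\varepsilon(\LL_m)=\{z:d(z)<\varepsilon\}\cup
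\Big\{z\in\Omega_m:\tau^2>Y+\frac{\varepsilon^2Y^2}{(1-\delta^2)^2}\Big\},\qquad
Y=\sqrt{4\delta^2+\frac{m^2(1-\delta^2)^2}{\varepsilon^2}}-1-\delta^2 .
\]
\end{corollary}

\begin{proof}
A point $z\in\Omega_m$ lies in $\Spec_\varepsilon(\LL_m)$ if and only if
$q(y(z))>m^2(1-\delta^2)^2/\varepsilon^2$. For $\varepsilon>m$ this always holds, since
$q(0)=(1-\delta^2)^2$. For $\varepsilon\le m$, the identity
$q(y)=(y+1+\delta^2)^2-4\delta^2$ shows that it means $y(z)>Y\geq 0$, that is,
$\tau^2>\Phi(Y)$.
\end{proof}

\subsection{Monotone profiles and the Schr\"odinger operator}
We call $w:\R\to[-1,1]$ a \emph{monotone profile} if it is non-decreasing and
$w(x)\to\pm1$ as $x\to\pm\infty$. No regularity and no rate of convergence are assumed.

\begin{theorem}\label{extremal}
For every $m>0$, every monotone profile $w$ and every $z\in\C$,
\[
\|(\LL_m[w]-z)^{-1}\|\ge\|(\LL_m-z)^{-1}\| .
\]
Hence $\Spec_\varepsilon(\LL_m)\subseteq\Spec_\varepsilon(\LL_m[w])$ for all
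$\varepsilon>0$.
\end{theorem}

Thus Theorem~\ref{main} gives the best lower bound valid for the whole class. For smooth
profiles, pseudomodes such as those of \cite{KN} can give faster growth at infinity,
whereas Theorem~\ref{extremal} applies at every point.

Now let $H[w]=-\partial_x^2+iw$ on $H^2(\R)$, and let $H=H[\sgn]$. The spectrum of $H$ is
$S_\infty=[0,\infty)+\{-i,i\}$, see \cite{HK,ND}.

\begin{theorem}\label{schr}
For all $z\in\C\setminus S_\infty$,
\[
\|(H-z)^{-1}\|=
\begin{cases}
\dfrac{\tau+\sqrt{\tau^2+2+2\delta^2}}{1-\delta^2}
 &\text{if } |\delta|<1\text{ and } 2\tau\sqrt{|\delta|}>-(1-|\delta|)^2,\\[3mm]
\dfrac1{\dist(z,S_\infty)}&\text{otherwise}.
\end{cases}
\]
Moreover, $\|(H[w]-z)^{-1}\|\ge\|(H-z)^{-1}\|$ for every monotone profile $w$ and every
$z\in\C$.
\end{theorem}

The leading term $2\tau/(1-\delta^2)$ as $\tau\to+\infty$ is due to \cite[Sec.~2.2]{ND}.
The equality $\|(H-z)^{-1}\|=1/\dist(z,S_\infty)$ is also shown there for $|\delta|\geq1$,
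and for $\tau<0$ with $|\delta|\ge\tau^{-2}$.

\subsection{Potential perturbations}
Pseudospectra describe the effect of arbitrary bounded perturbations. For $\LL_m$, matrix
potentials already realise the worst case.

\begin{proposition}\label{Linfty}
For every $z\notin S_m$ there is $V\in L^\infty(\R,\C^{2\times2})$ with
$\|V\|_{L^\infty}=\|(\LL_m-z)^{-1}\|^{-1}$ and $z\in\Spec(\LL_m+V)$. If $z\in\Omega_m$,
then $V$ can be chosen so that $z$ is an eigenvalue. Hence the set in
Corollary~\ref{pseudo} is the union of $\Spec(\LL_m+V)$ over all matrix potentials with
$\|V\|_{L^\infty}<\varepsilon$.
\end{proposition}

For decaying potentials we use \cite[Prop.~2.3 and Thm.~2.5]{BKN}, in the following form.
There is $C(m)>0$ such that, if $V$ is bounded and $\|V\|_{L^1(\nu)}<C(m)$, then
$\Spec(\LL_m+V)$ is the union of $S_m$ and a set of discrete eigenvalues, and these
eigenvalues satisfy
\begin{equation}\label{BKNloc}
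|\delta|\le1,\qquad|\tau|>C(m)\|V\|_{L^1}^{-1/2}.
\end{equation}
For $V\in W^{2,1}$ with $(1+x^2)V\in L^1$ and small $\epsilon\in\C$,
\cite[Thm.~2.7]{BKN} confines the discrete spectrum of $\LL_m+\epsilon V$ to
$|\tau|>C/|\epsilon|$. We show that one derivative is enough for this conclusion, and that
with two derivatives the discrete spectrum is empty.

\begin{theorem}\label{weak}
Let $m>0$. There is $\kappa=\kappa(m)>0$ with the following properties.
\begin{enumerate}
\item If $\|V\|_{L^1(\nu)}+\|V\|_{W^{1,1}}<\kappa$, then every
$z\in\Spec(\LL_m+V)\setminus S_m$ satisfies $|\delta|<1$ and
$|\tau|\ge\kappa/\|V\|_{W^{1,1}}$.
\item If $\|V\|_{L^1(\nu)}+\|V\|_{W^{2,1}}<\kappa$, then $\Spec(\LL_m+V)=S_m$.
\end{enumerate}
On the other hand, every sufficiently large $\tau>0$ is an eigenvalue of $\LL_m+V_\tau$
for a smooth $V_\tau$, supported in $[1,2]$, with
$\|V_\tau\|_{W^{k,1}}=\OO(\tau^{k-2})$ for $k=0,1,2$.
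\end{theorem}

The last assertion shows that the exponents in \eqref{BKNloc} and in (1) are optimal, and
that $W^{2,1}$ cannot be replaced by $W^{1,1}$ in (2).

\section{The Riccati equation associated with $\LL_m$}\label{S3}

Fix $m>0$ and $z\in\C$. Let
\[
\ell_w(z)=\inf\big\{\|(\LL_m[w]-z)u\|:\ u\in H^1(\R,\C^2),\ \|u\|=1\big\},
\qquad \ell(z)=\ell_{\sgn}(z).
\]
Then $\|(\LL_m[w]-z)^{-1}\|\ge1/\ell_w(z)$, with equality in the resolvent set. For every
monotone profile,
\begin{equation}\label{weyl}
\ell_w(z)\le d(z).
\end{equation}
Indeed, let $\lambda\pm i\in S_m$. As $\lambda\in\Spec(\D_m)$, there are normalised
$v_n\in C_c^\infty$ with $(\D_m-\lambda)v_n\to0$. After a translation, $v_n$ is supported
in $\{\pm x>n\}$, and then $(\LL_m[w]-(\lambda\pm i))v_n\to0$.

\subsection{Completing the square}
With $b=w-\delta$, we have
\begin{equation}\label{K}
(\LL_m[w]-z)u=-i\sigma_2(u'-K_bu),\qquad K_b=m\sigma_1+(b+i\tau)\sigma_2 .
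\end{equation}
For $s\ge0$ and a Hermitian matrix $P$, define
\[
\E_b(P)=P^2-K_b^*P-PK_b+s^2I .
\]

\begin{lemma}\label{square}
Let $P(x)$ be a piecewise constant Hermitian matrix function with finitely many jumps
$\Delta_jP=P(x_j+)-P(x_j-)$. Then, for all $u\in H^1(\R,\C^2)$,
\begin{equation}\label{identity}
\|(\LL_m[w]-z)u\|^2-s^2\|u\|^2=\|u'-(K_b-P)u\|^2
+\sum_j\langle\Delta_jP\,u(x_j),u(x_j)\rangle-\int_\R\langle\E_b(P)u,u\rangle\,\dd x .
\end{equation}
\end{lemma}

\begin{proof}
Between the jumps, expanding $|(u'-K_bu)+Pu|^2$ gives
\begin{equation}\label{pointwise}
|u'-K_bu|^2-s^2|u|^2=|u'-(K_b-P)u|^2-\langle Pu,u\rangle'-\langle\E_b(P)u,u\rangle .
\end{equation}
Integrate, and use \eqref{K} and the fact that $u$ vanishes at infinity.
\end{proof}

We write Hermitian matrices as
\[
[\alpha,\beta,\zeta]=\alpha I+\beta\sigma_2+(\Re\zeta)\sigma_1+(\Im\zeta)\sigma_3,
\qquad\alpha,\beta\in\R,\ \zeta\in\C .
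\]
This matrix has trace $2\alpha$ and determinant $\alpha^2-\beta^2-|\zeta|^2$. For
$P=[\alpha,\beta,\zeta]$, the Pauli relations give
\[
P^2=[\alpha^2+\beta^2+|\zeta|^2,\ 2\alpha\beta,\ 2\alpha\zeta],\qquad
K_b^*P+PK_b=2\,[m\Re\zeta+b\beta,\ \alpha b,\ m\alpha-i\tau\zeta].
\]
Therefore
\begin{equation}\label{Ecomp}
\E_b(P)=\big[\alpha^2+\beta^2+|\zeta|^2-2m\Re\zeta-2b\beta+s^2,\ \
2\alpha(\beta-b),\ \ 2(\alpha+i\tau)\zeta-2m\alpha\big].
\end{equation}

\subsection{Solutions on the half-lines}
For $w=\sgn$, the function $b$ takes the values $b_\pm=\pm1-\delta$. We write
$K_\pm=K_{b_\pm}$ and
\[
h(X)=X-\frac{m^2X}{X+\tau^2},\qquad X>0 .
\]
We have $h'(X)=1-m^2\tau^2/(X+\tau^2)^2$. For $X>0$, the inequalities $X+\tau^2>m|\tau|$
and $X>|\tau|\gamma$ are equivalent. Evaluating the limits at the endpoints, we see that
$h$ is an increasing bijection from $(|\tau|\gamma,\infty)$ onto $(-\gamma^2,\infty)$.

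Let $0\le s<d(z)$. Then $b_\pm^2-s^2>-\gamma^2$, so there are unique $a_\pm=a_\pm(s)>0$,
continuous in $s$, such that
\begin{equation}\label{apm}
h(a_\pm^2)=b_\pm^2-s^2,\qquad a_\pm^2>|\tau|\gamma .
\end{equation}
Define
\[
P_\pm=\Big[\pm a_\pm,\ b_\pm,\ \frac{\pm ma_\pm}{\pm a_\pm+i\tau}\Big].
\]

\begin{lemma}\label{halfline}
We have $\E_{b_\pm}(P_\pm)=0$ and $\det P_\pm=-s^2$. Moreover, $e^{x(K_\pm-P_\pm)}$ decays
exponentially as $x\to\pm\infty$.
\end{lemma}

\begin{proof}
Write $P_\pm=[\alpha,b,\zeta]$, so that $\zeta=m\alpha/(\alpha+i\tau)$. The last two
entries of \eqref{Ecomp} vanish. Since
$m\Re\zeta=|\zeta|^2=m^2\alpha^2/(\alpha^2+\tau^2)$, the first entry is
$h(\alpha^2)-b^2+s^2=0$. Likewise, $\det P_\pm=h(\alpha^2)-b^2=-s^2$.

Next, $K_\pm-P_\pm+\alpha I=(m-\Re\zeta)\sigma_1+i\tau\sigma_2-(\Im\zeta)\sigma_3$. The
square of this matrix is the real scalar
\[
|m-\zeta|^2-\tau^2=\frac{m^2\tau^2}{\alpha^2+\tau^2}-\tau^2,
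\]
which is smaller than $\alpha^2$ because $\alpha^2+\tau^2>m|\tau|$. Hence the real parts
of both eigenvalues of $K_\pm-P_\pm$ have the sign of $-\alpha$.
\end{proof}

\section{The resolvent norm for imaginary potentials}\label{S4}

\subsection{Proof of Theorem~\ref{main}}
Let $z\notin S_m$, so that $\|(\LL_m-z)^{-1}\|=1/\ell(z)$. We proceed in three steps.

\subsubsection*{Step 1: reduction to a scalar equation}
For $0\le s<d(z)$, we have
\[
P_+-P_-=\Big[a_++a_-,\ 2,\ \frac{-im\tau(a_++a_-)}{(a_++i\tau)(a_--i\tau)}\Big].
\]
This matrix has positive trace, and its determinant is
\[
F(s)=(a_++a_-)^2\,\theta-4,\qquad
\theta=1-\frac{m^2\tau^2}{(a_+^2+\tau^2)(a_-^2+\tau^2)} .
\]
Apply Lemma~\ref{square} with $w=\sgn$ and $P=P_\pm$ for $\pm x>0$. The last term of
\eqref{identity} vanishes by Lemma~\ref{halfline}. If $F(s)\ge0$, then $P_+-P_-\ge0$, and
so $\ell(z)\ge s$. If $F(s)=0$, take a unit vector $\mathbf e\in\ker(P_+-P_-)$ and put
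\begin{equation}\label{mode}
u(x)=e^{x(K_\pm-P_\pm)}\mathbf e\qquad\text{for }\pm x\ge0 .
\end{equation}
Then $u\in H^1$ and the right-hand side of \eqref{identity} is zero. Hence $\ell(z)=s$.

For $s=0$ both $P_\pm$ are singular, so the signs of their traces give $P_+\ge0\ge P_-$.
Thus $F(0)\ge0$. If $F$ has no zero in $[0,d(z))$, it is therefore positive there, and
$\ell(z)\ge d(z)$. In view of \eqref{weyl}, we have the following alternative:
\begin{equation}\label{alt}
\text{either $F$ has a zero $s\in[0,d(z))$ and $\ell(z)=s$, or it has none and
$\ell(z)=d(z)$.}
\end{equation}

\subsubsection*{Step 2: solution of the equation}
Suppose that $F(s)=0$. Subtracting the two equations in \eqref{apm} gives
\[
(a_+^2-a_-^2)\,\theta=b_+^2-b_-^2=-4\delta .
\]
Dividing by $(a_++a_-)^2\theta=4$, we obtain $(a_+-a_-)/(a_++a_-)=-\delta$. Hence
$|\delta|<1$ and
\[
a_\pm=t(1\mp\delta)=\pm tb_\pm,\qquad\text{where } t=\tfrac12(a_++a_-).
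\]
Put $y=\tau^2/t^2$. The equation $F(s)=0$ becomes $t^2\theta=1$, that is,
\begin{equation}\label{t}
t^2=1+\frac{m^2y}{q(y)} .
\end{equation}
Multiplying by $y$ gives \eqref{cubic}, so $y=y(z)$. Using \eqref{t} and
$q(y)=(y+b_+^2)(y+b_-^2)$, we find, for either sign,
\begin{equation}\label{s}
b_\pm^2-h(t^2b_\pm^2)=b_\pm^2\Big(1-t^2+\frac{m^2}{y+b_\pm^2}\Big)
=\frac{m^2(1-\delta^2)^2}{q(y)} .
\end{equation}
By \eqref{apm}, it follows that
\begin{equation}\label{admissible}
s=\frac{m(1-\delta^2)}{\sqrt{q(y)}}\qquad\text{and}\qquad t^2(1-|\delta|)^2>|\tau|\gamma .
\end{equation}

Conversely, let $|\delta|<1$ and $y=y(z)$. Define $t>0$ by \eqref{t} and $s$ by the
equality in \eqref{admissible}. Then $\tau^2=t^2y$ and \eqref{s} holds. If the inequality
in \eqref{admissible} is satisfied, then $b_\pm^2-s^2=h(t^2b_\pm^2)>-\gamma^2$. Hence
$s<d(z)$ and $a_\pm(s)=\pm tb_\pm$, and \eqref{t} gives $F(s)=0$.

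\subsubsection*{Step 3: the region $\Omega_m$}
By \eqref{alt} and Step 2, it remains to check that, for $|\delta|<1$, the inequality in
\eqref{admissible} is equivalent to the one in \eqref{Omega}. Both hold if
$|\tau|\gamma=0$. Otherwise, put $A=(1-|\delta|)^2$ and $B=(1+|\delta|)^2$. Since
$t^2=\tau^2/y$, the former inequality reads $y<|\tau|A/\gamma$. As $\Phi$ is increasing
and $m=|\tau|+\gamma$, this means
\[
\tau^2<\Phi\Big(\frac{|\tau|A}{\gamma}\Big)
=\frac{|\tau|A}{\gamma}+\frac{m\tau^2A}{|\tau|A+\gamma B} .
\]
Now $|\tau|A+\gamma B-mA=4|\delta|\gamma$, so this rearranges to
$4|\delta||\tau|\gamma^2<A(|\tau|A+\gamma B)$. This is the condition in \eqref{Omega}, and
the proof is complete. \qed

\subsection{Proof of Theorem~\ref{extremal}}\label{S42}
We must show that $\ell_w(z)\le\ell(z)$. For $z\notin\Omega_m$ this follows from
\eqref{weyl}, because $\ell(z)=d(z)$. So let $z\in\Omega_m$, and keep $y$, $t$ and
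$s=\ell(z)$ from Step 2 above. Put
\[
p=1-\delta^2=-b_+b_-,\qquad\eta=\frac\tau t,\qquad
\Pi=(b_++i\eta)(b_-+i\eta)=-p-\eta^2-2i\delta\eta .
\]
Then $\eta^2=y$ and $|\Pi|^2=q(y)$. Hence \eqref{t} and \eqref{admissible} read
\begin{equation}\label{rel}
t^2-1=\frac{m^2\eta^2}{|\Pi|^2},\qquad s^2=\frac{m^2p^2}{|\Pi|^2}.
\end{equation}
For $\beta\in\R$, consider the affine family
\[
P(\beta)=\Big[t\beta,\ \beta,\ \frac{m(i\eta\beta-p)}{\Pi}\Big]=P(0)+\beta G,
\qquad G=\Big[t,\ 1,\ \frac{im\eta}{\Pi}\Big].
\]

\begin{lemma}\label{pencil}
The matrix $G$ is non-negative and has rank one. We have $P(b_\pm)=P_\pm$, and
$\det P(\beta)=-s^2$ for all $\beta$. If $w\in[-1,1]\setminus\{-\delta\}$ and
$\beta=p/(w+\delta)$, then
\[
\E_{w-\delta}(P(\beta))=\frac{2tp(1-w^2)}{(w+\delta)^2}\,G\ \ge\ 0 .
\]
\end{lemma}

\begin{proof}
By \eqref{rel}, $\det G=0$, and the trace of $G$ is $2t>0$. Let
$\zeta=m(i\eta\beta-p)/\Pi$. For $\beta=b_\pm$ we get $\zeta=mb_\pm/(b_\pm+i\eta)$, so
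$P(b_\pm)=P_\pm$. For general $\beta$, \eqref{rel} gives
\[
|\zeta|^2=(t^2-1)\beta^2+s^2,\qquad m\Re\zeta=s^2+(t^2-1)(p-2\delta\beta).
\]
The first identity shows that $\det P(\beta)=-s^2$.

Now let $b=w-\delta$ and $\beta=p/(w+\delta)$, so that $p-2\delta\beta=b\beta$.
Substituting into \eqref{Ecomp}, the first entry becomes $2t^2\beta(\beta-b)$. The second
entry is $2t\beta(\beta-b)$. The third entry is
\[
\frac{2tm}{\Pi}\big((\beta+i\eta)(i\eta\beta-p)-\beta\Pi\big)
=\frac{2itm\eta}{\Pi}(\beta^2+2\delta\beta-p)=2t\beta(\beta-b)\,\frac{im\eta}{\Pi}.
\]
Thus $\E_b(P(\beta))=2t\beta(\beta-b)G$. Finally,
$\beta(\beta-b)=p(1-w^2)/(w+\delta)^2$.
\end{proof}

We have $|\ell_w(z)-\ell_{\tilde w}(z)|\le\|w-\tilde w\|_{L^\infty}$. Rounding $w$ to the
nearest point of a fine grid in $[-1,1]$, which contains $\pm1$ and omits $-\delta$, we
may therefore assume that the monotone profile $w$ takes finitely many values, none equal
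to $-\delta$. In particular $w=\pm1$ near $\pm\infty$, and there is exactly one jump
point $x_*$ at which $w+\delta$ changes sign.

Let $\beta(x)=p/(w(x)+\delta)$ and $P(x)=P(\beta(x))$. Near $\pm\infty$ we have
$\beta=b_\pm$, so $P=P_\pm$. Let $u$ be the continuous solution of
\[
u'=(K_b-P)u,\qquad u(x_*)\in\ker G\setminus\{0\}.
\]
By Lemma~\ref{halfline}, $u\in H^1(\R,\C^2)$. Consider the three terms on the right-hand
side of \eqref{identity}. The first vanishes, and the last is non-positive by
Lemma~\ref{pencil}. In the sum, $\Delta_jP=(\Delta_j\beta)G$. The jump at $x_*$
contributes zero by the choice of $u(x_*)$. At every other jump, $w+\delta$ increases
without changing sign, so $\Delta_j\beta<0$. Consequently
$\|(\LL_m[w]-z)u\|\le s\|u\|$, as required. \qed

\subsection{Proof of Theorem~\ref{schr}}
We take the non-relativistic limit. The argument in Step 1 is standard, \emph{cf.}
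\cite[Ch.~6]{Th}.

\subsubsection*{Step 1: convergence of the resolvents}
Let $w$ be a monotone profile and $w_m(x)=w(\sqrt{2m}\,x)$. By dilation, $\LL_m[w_m]-m$ is
unitarily equivalent to $\mathcal A_m+iw$, where
$\mathcal A_m=-i\sqrt{2m}\,\sigma_2\partial_x+m\sigma_3-m$ is selfadjoint. The resolvent
$(\mathcal A_m-2i)^{-1}$ is the Fourier multiplier
\[
\frac1{k^2-2i+2/m}\begin{pmatrix}1+i/m&-ik/\sqrt{2m}\\ ik/\sqrt{2m}&i/m\end{pmatrix}.
\]
As $m\to\infty$, it converges in norm to $(-\partial_x^2-2i)^{-1}\oplus0$. All these
operators have norm at most $\frac12$, and $|w|\le1$. Hence the Neumann series shows that
$B_m=(\mathcal A_m+iw-2i)^{-1}$ converges in norm to $B=(H[w]-2i)^{-1}\oplus0$.

If $z\notin\Spec(H[w])$, then $I-(z-2i)B$ is invertible. Thus, for large $m$, the resolvent
$(\mathcal A_m+iw-z)^{-1}=B_m(I-(z-2i)B_m)^{-1}$ exists, and it converges in norm to
$(H[w]-z)^{-1}\oplus0$. Therefore
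\begin{equation}\label{limit}
\|(H[w]-z)^{-1}\|=\lim_{m\to\infty}\|(\LL_m[w_m]-(m+z))^{-1}\| .
\end{equation}
By Theorem~\ref{extremal}, finiteness of this limit forces $z\notin S_\infty$. That
theorem and \eqref{limit}, applied to $w$ and to $\sgn$, then give the asserted
inequality.

\subsubsection*{Step 2: the limit of the formula}
Let $w=\sgn$. For large $m$ we have $d(m+z)=\dist(z,S_\infty)$, which settles the case
$|\delta|\ge1$. Let $|\delta|<1$. Write the inequality in \eqref{Omega} at the point
$m+z$, divide it by $m$ and let $m\to\infty$. The result is
\begin{equation}\label{Omegainf}
4|\delta|\max\{-\tau,0\}^2<(1-|\delta|)^4,
\end{equation}
which is the condition in the theorem. If the opposite strict inequality holds, then
$m+z\notin\Omega_m$ for large $m$, and \eqref{limit} equals $1/\dist(z,S_\infty)$. The case
of equality follows by continuity from the left in $\tau$.

If \eqref{Omegainf} holds, then $m+z\in\Omega_m$ for large $m$. For fixed $Y>0$,
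\[
\frac{\Phi(mY)-m^2}{m}\longrightarrow Y-\frac{2(1+\delta^2)}{Y},\qquad
\frac{(m+\tau)^2-m^2}{m}\longrightarrow2\tau .
\]
Both $\Phi$ and the first limit are strictly increasing. Hence $y(m+z)/m$ converges to the
positive root $Y_0=\tau+\sqrt{\tau^2+2+2\delta^2}$ of $Y-2(1+\delta^2)/Y=2\tau$. Thus
$\sqrt{q(y(m+z))}/m\to Y_0$, and Theorem~\ref{main} completes the proof. \qed

\section{Perturbations of $\LL_m$ by a matrix potential}\label{S5}

\subsection{Proof of Proposition~\ref{Linfty}}
If $z\notin\Omega_m$, take $V=(z-z_0)I$, where $z_0$ is a point of $S_m$ nearest to $z$.

Let $z\in\Omega_m$ and let $u$ be given by \eqref{mode}. In the notation of
Subsection~\ref{S42}, $P_+-P_-=2G$, so $G\mathbf e=0$. In an orthonormal basis starting
with $\mathbf e$, we have $G=\operatorname{diag}(0,2t)$. Hence
\[
0=\partial_\beta\det P(\beta)=2t\langle P(0)\mathbf e,\mathbf e\rangle
=2t\langle P_\pm\mathbf e,\mathbf e\rangle .
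\]
For $\pm x\ge0$ put $\varphi=\langle P_\pm u,u\rangle$, so that $\varphi(0)=0$. By
\eqref{pointwise} and the Cayley--Hamilton identity $P_\pm^2=2tb_\pm P_\pm+s^2I$,
\[
-\varphi'=|P_\pm u|^2-s^2|u|^2=2tb_\pm\varphi .
\]
Thus $\varphi=0$. It follows that $f=(\LL_m-z)u$ satisfies $|f|=|P_\pm u|=s|u|$ almost
everywhere. Since $u$ never vanishes, $V=-fu^*/|u|^2$ is well defined. It satisfies
$|V|=s$ and $(\LL_m+V-z)u=0$.

For the last claim, note also that the Neumann series gives
$\Spec(\LL_m+V)\subseteq\Spec_\varepsilon(\LL_m)$ whenever
$\|V\|_{L^\infty}<\varepsilon$. \qed

\subsection{Proof of Theorem~\ref{weak}}
Let $k\in\{1,2\}$ and $N=\|V\|_{W^{k,1}}$. Note that $\|V\|_{L^\infty}\le N$. All constants
below depend only on $m$. We work with $|\delta|<1$, $|\tau|\ge\tau_0(m)$ and $N$ small.
By \eqref{BKNloc}, every spectral point outside $S_m$ is an eigenvalue in this range,
provided that $\kappa$ is small enough. We compare the Jost solutions at the origin.

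\subsubsection*{Step 1: diagonalisation of the free system}
The unitary matrix $U=(I-i\sigma_1)/\sqrt2$ commutes with $\sigma_1$ and satisfies
$U\sigma_2U^*=\sigma_3$. By \eqref{K}, the eigenvalue equation for $v=Uu$ is
\begin{equation}\label{system}
v'=(\Lambda_\pm\sigma_3+m\sigma_1+Q)v\quad\text{for }\pm x>0,\qquad
\Lambda_\pm=b_\pm+i\tau,\quad Q=-iU\sigma_2VU^* .
\end{equation}
Let
\[
\mu_\pm=\Lambda_\pm\sqrt{1+m^2/\Lambda_\pm^2}=\Lambda_\pm+\OO(|\tau|^{-1}),\qquad
c_\pm=\frac m{\Lambda_\pm+\mu_\pm},\qquad
T_\pm=\begin{pmatrix}1&-c_\pm\\c_\pm&1\end{pmatrix}.
\]
Then $T_\pm^{-1}(\Lambda_\pm\sigma_3+m\sigma_1)T_\pm=\mu_\pm\sigma_3$. We have
$\Re\mu_\pm\,\Im\mu_\pm=b_\pm\tau$, and $\Im\mu_\pm$ has the sign of $\tau$. Hence
$\pm\Re\mu_\pm>0$. Moreover, since $\Lambda_+-\Lambda_-=2$,
\begin{equation}\label{gap}
c_\pm=\OO(|\tau|^{-1}),\qquad c_+-c_-=\frac m{\tau^2}\big(1+\OO(|\tau|^{-1})\big).
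\end{equation}

\subsubsection*{Step 2: the decaying solutions}
On the half-line $\pm x\ge0$, substitute $v=e^{-\mu_\pm x}T_\pm(\phi,\psi)^T$. Then
\eqref{system} becomes
\begin{equation}\label{phipsi}
\phi'=2\mu_\pm\phi+f,\qquad\psi'=g,\qquad\text{where }(f,g)^T=T_\pm^{-1}QT_\pm(\phi,\psi)^T .
\end{equation}
For $\lambda\in\{0,2\mu_\pm\}$, define
\[
(J_\lambda f)(x)=-\int_0^{\pm\infty}e^{-\lambda r}f(x+r)\,\dd r .
\]
Then $(J_\lambda f)'=\lambda J_\lambda f+f$. The exponential has modulus at most one, and
$J_\lambda$ commutes with differentiation. Hence $J_\lambda$ maps $W^{k,1}$ into
$W^{k,\infty}$ on the half-line, with norm at most one. For small $N$, the Neumann series
therefore solves the system $\phi=J_{2\mu_\pm}f$, $\psi=1+J_0g$, and
\[
\|\phi\|_{W^{k,\infty}}+\|\psi-1\|_{W^{k,\infty}}+\|f\|_{W^{k,1}}=\OO(N).
\]
The corresponding solution $v_\pm$ of \eqref{system} decays exponentially at $\pm\infty$.
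It is the only solution vanishing there, up to a factor. Indeed, the Wronskian of two
solutions is a constant multiple of $\exp\int_0^x\operatorname{tr}Q$, and $Q\in L^1$.

Let $\omega_\pm=\phi(0)/\psi(0)$. By \eqref{phipsi},
$\phi=(\phi'-f)/(2\mu_\pm)=\OO(N|\tau|^{-1})$, so
\begin{equation}\label{om1}
\omega_\pm=\OO(N|\tau|^{-1}).
\end{equation}
If $k=2$, then also $\phi'=(\phi''-f')/(2\mu_\pm)=\OO(N|\tau|^{-1})$. In addition,
$f(0)/\psi(0)=Q_{12}(0)+\OO(N|\tau|^{-1})$ by \eqref{gap} and \eqref{om1}. Hence
\begin{equation}\label{om2}
\omega_\pm=-\frac{Q_{12}(0)}{2i\tau}+\OO(N\tau^{-2})\qquad\text{if }k=2 .
\end{equation}
The leading term is the same on both sides, because $Q$ is continuous.

\subsubsection*{Step 3: matching at the origin}
The ratio of the two components of $v_\pm(0)$ is
\[
\frac{\omega_\pm-c_\pm}{1+c_\pm\omega_\pm}=-c_\pm+\omega_\pm+\OO(N|\tau|^{-3}).
\]
If $z$ is an eigenvalue, the two ratios coincide. By \eqref{gap}, \eqref{om1} and
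\eqref{om2}, this requires
\[
\frac{m}{2\tau^2}\le|c_+-c_-|\le CN|\tau|^{-k}.
\]
For $k=1$ this gives $|\tau|\ge m/(2CN)$. For $k=2$ it is impossible when $N<m/(2C)$. This
proves (1) and (2).

\subsubsection*{Step 4: optimality}
Let $z=\tau>0$ be large. Let $u_\pm$ be the solutions of $(\LL_m-\tau)u=0$ on $\R$ with
$Uu_\pm(0)=(-c_\pm,1)^T$. Then $u_\pm$ decays at $\pm\infty$. For $0\le x\le2$,
\[
Uu_+=e^{-\mu_+x}(-c_+,1)^T,\qquad
U(u_+-u_-)=T_+e^{x\mu_+\sigma_3}T_+^{-1}(c_--c_+,0)^T .
\]
Here $\Re\mu_+=1+\OO(\tau^{-1})$. So, on this interval, $|u_+|$ is bounded below by a
positive constant, $u_+^{(j)}=\OO(\tau^j)$ and $(u_+-u_-)^{(j)}=\OO(\tau^{j-2})$ for
$j=0,1,2$.

Fix a smooth $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put
\[
u=u_-+\chi(u_+-u_-)\in H^1(\R,\C^2),\qquad
V_\tau=i\sigma_2\,\chi'\,(u_+-u_-)\frac{u^*}{|u|^2}.
\]
By \eqref{K}, $(\LL_m-\tau)u=-i\sigma_2\chi'(u_+-u_-)=-V_\tau u$. The potential $V_\tau$ is
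smooth and supported in $[1,2]$, and the Leibniz rule gives
$V_\tau^{(j)}=\OO(\tau^{j-2})$ for $j=0,1,2$. \qed

\end{document}
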